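\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\tp}{\tilde\phi}
\newcommand{\eps}{\varepsilon}
\newcommand{\inte}{\operatorname{int}}

\title[Optimal regularity for generated Jacobian equations]{Optimal local H\"older regularity for generated Jacobian equations under the weak MTW condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Loeper and Jeong proved local $C^{1,\sigma}$ regularity, for optimal transport and for generated Jacobian equations with rough source measures, under the strong Ma--Trudinger--Wang condition. We assume only the weak condition and determine, for every smooth generating function, exactly which H\"older estimates hold. The $C^{1,\sigma}$ estimate is equivalent to a volume bound for lenses formed by three $G$-affine functions. We also characterize the generating functions for which all solutions are $C^1$. In the strong case Jeong's exponent $\rho/(4n-2+\rho)$ becomes $\rho/(2n-1)$, and this value is attained in no other case.
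\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the interior regularity of solutions to generated Jacobian equations,
\begin{equation}\label{GJE}\tag{GJE}
\det\big(D^2\phi-A(x,\phi,D\phi)\big)=B(x,\phi,D\phi),
\end{equation}
in which the matrix $A$ comes from a generating function $G(x,y,v)$. Trudinger \cite{T} introduced this class. It contains optimal transport, where $G=-c(x,y)-v$, and the near field problems of geometric optics. In the second boundary value problem, the equation says that the $G$-subdifferential of $\phi$ carries a source measure $\mu$ to a target measure $\nu$.

Extending a theorem of Loeper \cite{Lo}, Jeong \cite{J} proved the following under the strong Ma--Trudinger--Wang condition (G3s), for a convex target on which $\nu$ is comparable to Lebesgue measure. If $\mu(B_r)\le Cr^{n-1+\rho}$ with $0<\rho\le1$, then $\phi\in C^{1,\sigma}_{loc}$ with $\sigma=\rho/(4n-2+\rho)$. If $\mu(B_r)=o(r^{n-1})$, then $\phi\in C^1$. Our main theorems replace (G3s) by necessary and sufficient conditions, within the class of generating functions satisfying the weak condition (G3w). Theorem \ref{main} decides for each pair $(\rho,\sigma)$ whether the $C^{1,\sigma}$ estimate holds, and does the same for source densities in weak $L^q$. It therefore gives the optimal exponent of every such generating function. Theorem \ref{mainC1} decides when all solutions are $C^1$, in terms of the null directions of the MTW tensor and an order of contact.

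The positive results start from the idea of \cite{Lo,J}: two supporting functions with different slopes force the subdifferential of a small set to be large. As in Liu \cite{Li}, we use a thin convex set in place of a ball. Without (G3s) this set has no prescribed shape, but only its volume matters. For the converse we must produce an irregular solution from a single lens that is too large. We pass from the scale of that lens to all larger scales by a Taylor expansion, and solve a discrete problem with capacity constraints by monotone adjustment, in the manner of \cite{CKO}. An induction on scales then controls the solution. The resulting profiles resemble the examples of Pogorelov \cite{P} and Wang \cite{W}.

We now describe the closest earlier results. Under the strong condition of \cite{MTW}, Liu \cite{Li} found the sharp exponent for $L^q$ densities in optimal transport. Rankin \cite{R2} extended it to \eqref{GJE}, and noted that the proof adapts to ball growth conditions. Under (G3s), the exponent $\rho/(2n-1)$ needs little more than their estimates and a covering argument; the substance of the present paper is the degenerate case and the converse statements. For recent boundary results under the strong condition see \cite{HW}. Under the weak condition, which is necessary for regularity in optimal transport \cite{Lo}, the $C^{1,\alpha}$ theorems of \cite{FKM,GK} require the source density to be bounded on both sides. With only an upper bound, $C^1$ regularity in dimension two is due to Figalli and Loeper \cite{FL} and Rankin \cite{R1}. Theorem \ref{mainC1}(3) is the form that their result takes in all dimensions. The convexity facts of Section \ref{ssloeper} are essentially known \cite{KM,FKM,T,GK,LT}, and we prove them in the form we need. Our notion of type is modelled on that for convex hypersurfaces \cite{BNW}.

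\section{Setting of the problem}

\subsection{Conditions for the generating function}
Let $n\ge2$, let $\Omega,\Omega^*\subset\R^n$ be open, and let $G\in C^4(\Omega\times\Omega^*\times\R)$. We assume that $D_vG<0$ and that $G(x,y,\cdot)$ is onto $\R$, with inverse $H(x,y,\cdot)$. We fix an open set $\g\subset\Omega\times\Omega^*\times\R$, write $\g_{y,v}=\{x:(x,y,v)\in\g\}$, and assume:
\begin{gather}
(x,y,v)\mapsto(x,G,D_xG)\text{ is injective on }\g,\tag{$G$-twist}\\
\cQ_{y,v}:=-\frac{D_yG}{D_vG}(\cdot,y,v)\text{ is injective on }\g_{y,v},\tag{$G^*$-twist}\\
\det\Big(D^2_{xy}G-D^2_{xv}G\otimes\frac{D_yG}{D_vG}\Big)\ne0\text{ on }\g.\tag{$G$-nondeg}
\end{gather}
The first map is then a diffeomorphism onto an open set $\cJ$, whose points $(x,u,p)$ we call \emph{jets}. Each jet has a \emph{focus} $(y,v)$ and a \emph{$G$-affine function} $G(\cdot,y,v)$, and we set $A(x,u,p)=D^2_{xx}G(x,y,v)$. Throughout the paper we assume
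\begin{equation}\tag{G3w}
D^2_{pp}A[\zeta,\zeta,\eta,\eta]\ge0\quad\text{on $\cJ$ whenever }\zeta\perp\eta .
\end{equation}
Condition (G3s) asks for strict inequality when $\zeta,\eta\neq0$.

\begin{Def}
A \emph{segment} is a set $I=\{(x,u,\bar p+\theta e):|\theta|\le d\}\subset\cJ$ with $|e|=1$ and $d>0$. Let $G_-,\bar G,G_+$ be the $G$-affine functions for $\theta=-d,0,d$. The \emph{lens} of height $h$ is
\[
L_h(I)=\big\{\max(G_-,G_+)\le\bar G+h\big\}.
\]
The \emph{nullity} $k(I)$ is the dimension of the space of vectors $\zeta\perp e$ such that $D^2_{pp}A[\zeta,\zeta,e,e]=0$ at every point of $I$. The \emph{type} $\tau(I)\le\infty$ is the supremum of the $m$ such that $\max(G_-,G_+)-\bar G=O(|s|^m)$ along some smooth curve $x(s)$ with $x(0)=x$ and $x'(0)\ne0$.
\end{Def}

\subsection{$G$-convex functions and weak solutions}
Let $X\subset\Omega$ and $Y\subset\Omega^*$ be compact closures of domains. The \emph{contact set} $\cC$ of $\phi:X\to\R$ consists of the $(x,y,v)\in\g$ with $x\in X$ and $y\in Y$ such that $G(\cdot,y,v)\le\phi$ on $X$, with equality at $x$. We put $\partial_G\phi(x)=\{y:(x,y,v)\in\cC\text{ for some }v\}$, and call $\phi$ \emph{$G$-convex} if this set is never empty. The \emph{jets of $\phi$} are the images in $\cJ$ of the points of $\cC$.

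\begin{Def}\label{sol}
Let $\mu$ and $\nu$ be probability measures carried by $X$ and $Y$, with $\nu\ge\Lambda^{-1}dy$ on $Y$. A \emph{solution} is a $G$-convex function $\phi$ with the following properties.
\begin{enumerate}
\item[(S1)] $\cC$ is compact.
\item[(S2)] For $(x,y,v)\in\cC$, the set $\cQ_{y,v}(X\cap\g_{y,v})$ is convex. So is the set of $p$ such that $(x,\phi(x),p)$ is a jet whose focus has its first component in $Y$.
\item[(S3)] If $(x,y,v)\in\g\cap(X\times Y\times\R)$ and $G(\cdot,y,v)$ touches $\phi$ from below at $x$, locally in $X$, then $(x,y,v)\in\cC$.
\item[(S4)] $\mu(E)=\nu(\partial_G\phi(E))$ for all Borel sets $E\subset X$.
\end{enumerate}
\end{Def}

These are the properties used in \cite{J}. There (S1) follows from (unifw) and (nicew), (S2) from the convexity of the domains, and (S4) is the definition of an Alexandrov solution. Property (S3) is the local-to-global proposition of \cite[\S2.2]{J}, which goes back to \cite[Corollary 4.24]{GK}. We include it in the definition and verify it for the solutions that we construct. In \cite{J} the structure conditions are imposed only on $X\times Y\times\R$. Under (G3s) this makes no difference to the regularity statements, because after extending $G$ the conditions persist near the compact set $\cC$.

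\subsection{Conditions for measures and main results}
For $0<\rho\le1$ and $1<q<\infty$ we consider two classes of source measures:
\begin{gather}
\mu(B_r(x))\le\Lambda r^{n-1+\rho}\quad\text{for all }x\text{ and }r,\label{M}\tag{$M_\rho$}\\
\mu(E)\le\Lambda|E|^{1-1/q}\quad\text{for all Borel sets }E.\label{L}\tag{$L_q$}
\end{gather}
The first is the hypothesis of \cite{J}, with $\rho=1-n/p$. The second says that $\mu$ has a density in weak $L^q$.

Let $\cK\subset\cJ$ be compact. We say that \emph{the $C^{1,\sigma}$ estimate holds on $\cK$} for one of these classes if for all $R,\Lambda>0$ there is a $C$ with the following property: every solution in the class whose jets over a ball $B_{2R}\subset X$ lie in $\cK$ satisfies $[D\phi]_{C^{0,\sigma}(B_R)}\le C$. We say that \emph{the estimate holds} if it holds on every $\cK$. In that case every solution in the class belongs to $C^{1,\sigma}_{loc}(\inte X)$.

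\begin{Thm}\label{main}
Let $G\in C^\infty$ and $0<\sigma<1$. Put
\[
\gamma=\frac n2+\frac{1-\rho}{2(1+\sigma)}\ \text{ for \eqref{M}},\qquad\gamma=\frac{nq}{2q-1}\ \text{ for \eqref{L}}.
\]
The $C^{1,\sigma}$ estimate holds for the class if and only if for every compact $\cK\subset\cJ$ there are $r,C>0$ such that
\begin{equation}\label{T}\tag{T}
|L_h(I)\cap B_r(x)|\le Ch^\gamma,\qquad h=d^{1+1/\sigma},
\end{equation}
for all segments $I$ with midpoint $(x,u,\bar p)\in\cK$ and half-length $d\le r$. The ``if'' part needs only $G\in C^4$.
\end{Thm}

\begin{Thm}\label{mainC1}
Let $G\in C^\infty$.
\begin{enumerate}
\item All solutions with $\sup_x\mu(B_r(x))=o(r^{n-1})$ are $C^1$ in $\inte X$ if and only if $k(I)=0$ for every segment $I$.
\item Let $\rho<1$. All solutions satisfying \eqref{M} are $C^1$ in $\inte X$ if and only if $k(I)\le1$ and $\tau(I)<2/(1-\rho)$ for every segment $I$.
\item All solutions with bounded source density are $C^1$ in $\inte X$ if and only if $k(I)\le1$ for every segment $I$.
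\end{enumerate}
The ``if'' part of (1) needs only $G\in C^4$.
\end{Thm}

In the counterexamples for both theorems, $X$ and $Y$ are small balls and $\nu$ is normalized Lebesgue measure on $Y$.

\begin{Cor}\label{strong}
Put $\sigma_*=\frac{\rho}{2n-1}$ for \eqref{M}, and $\sigma_*=\frac{2q-n-1}{(4n-2)q-n+1}$ for \eqref{L} with $q>\frac{n+1}2$. If $G\in C^4$ satisfies (G3s), the $C^{1,\sigma_*}$ estimate holds. For $G\in C^\infty$, this estimate implies (G3s), and the estimate never holds with a larger exponent. Moreover, for every smooth $G$ some solution satisfying \eqref{M} lies in no $C^{1,\sigma}_{loc}$ with $\sigma>\rho/(2n-1)$.
\end{Cor}

The second value of $\sigma_*$ is the exponent of \cite{Li,R2}.

\begin{Cor}\label{analytic}
Let $G$ be real analytic. The following are equivalent.
\begin{enumerate}
\item On each compact $\cK\subset\cJ$ the $C^{1,\sigma}$ estimate for \eqref{M} holds with some $\sigma>0$.
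\item Every segment has $k(I)\le1$ and $\tau(I)<2/(1-\rho)$, where $2/0=\infty$.
\end{enumerate}
\end{Cor}

\begin{Ex}\label{ex}
For integers $l,m\ge1$ and small $x,y$, let
\[
G=x\cdot y+(x_1^{2m}+x_2^2+\dots+x_n^2)\,|y|^{2l}-v .
\]
Costs of this product form appear in \cite{MTW}. Here (G3w) holds, while (G3s) holds only for $l=m=1$. If $\rho>1-1/m$, the best exponent for \eqref{M} is
\[
\sigma=\frac{\rho-1+1/m}{n+(2l-1)(n-2+1/m)},
\]
and it is attained. If $\rho\le1-1/m$, some solutions are not $C^1$.
\end{Ex}

\section{Proof of optimal regularity}

Unless we say otherwise, the constants $c,C,r_0>0$ depend on $G$, on a compact set $\cK\subset\cJ$, and on the fixed parameters. We decrease $r_0$ finitely many times. We write $\xi=(\xi',\xi_n)=(\xi_1,\xi'',\xi_n)$, and likewise for $p$. When $n=2$ the variables $\xi''$ and $p''$ are absent.

\subsection{Quantitative Loeper property with (G3w)}\label{ssloeper}
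Fix a jet $(\bar x,\bar u,\bar p)\in\cK$, with focus $(\bar y,\bar v)$ and $G$-affine function $\bar G$. Let $y(p)$ be the first component of the focus of $(\bar x,\bar u,\bar p+p)$. Define
\[
G^{p,z}=G\big(\cdot,y(p),H(\bar x,y(p),\bar u-z)\big),\quad w=\frac{D_vG(\cdot,\bar y,\bar v)}{D_vG(\bar x,\bar y,\bar v)},\quad \xi=\frac1w\,D_pG^{p,0}\big|_{p=0}.
\]
Then $\xi(\bar x)=0$ and $D\xi(\bar x)=\mathrm{Id}$. With $\cQ=\cQ_{\bar y,\bar v}$, differentiation gives
\begin{equation}\label{xiQ}
\xi(x)\cdot p=|D_vG(\bar x,\bar y,\bar v)|\,\big(\cQ(x)-\cQ(\bar x)\big)\cdot Dy(0)p,
\end{equation}
so $\xi$ is an affine function of $\cQ$. We use $\xi$ as a coordinate and call this the \emph{chart} at the given jet. We may rotate $\xi$ and $p$ simultaneously.

In the chart a function $\phi$ is represented by $\tp=(\phi-\bar G)/w$. We write $b(\xi,p,z)$ for the representative of $G^{p,z}$, and $b(\xi,p)=b(\xi,p,0)$. By construction
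\begin{equation}\label{ids}
\begin{gathered}
b(0,p,z)=-z,\qquad D_\xi b(0,p)=p,\\
b(\xi,0)=0,\qquad D_pb(\xi,0)=\xi,\qquad \partial_zb(\xi,0,0)=-1.
\end{gathered}
\end{equation}
The derivative $D^2_\xi D^2_pb$ is continuous when $G\in C^4$. Hence for $|\xi'|,|\xi_n|,|p|,|z|\le r_0$ we have $\frac12\le w\le2$ and
\begin{equation}\label{taylor}
|b(\xi,p)-\xi\cdot p|\le C|\xi|^2|p|^2,\quad|D_\xi b(\xi,p)-p|\le C|\xi||p|^2,\quad-2\le\partial_zb\le-\tfrac12 .
\end{equation}

The representatives $\chi$ of $G$-affine functions solve $D^2\chi=\tilde A(\xi,\chi,D\chi)$. By the chain rule, $\tilde A(\xi,u,P)$ is $A/w$, transformed as a bilinear form, plus terms that are affine in $(u,P)$. So $\tilde A$ inherits (G3w), and also (G3s) if that holds. Insert $\chi=b(\cdot,p,z)$, and differentiate in $z$ and in $p$ at $(p,z)=0$. By \eqref{ids} we find that $\tilde A$, $D_u\tilde A$ and $D_P\tilde A$ vanish at $(\xi,0,0)$. Taylor's formula in $P$ then gives
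\begin{equation}\label{Apos}
\tilde A(\xi,0,P)[\zeta,\zeta]\ge0\qquad\text{for }\zeta\perp P .
\end{equation}
Under (G3s) the left side is at least $c|P|^2|\zeta|^2$.

\begin{Lem}\label{loeper}
Let $G_\theta$, $0\le\theta\le1$, be the $G$-affine functions along an affinely parametrized segment over $\bar x$. For $x$ near $\bar x$, the function $f(\theta)=G_\theta(x)$ satisfies
\begin{enumerate}
\item[(a)] $f(\theta)\le\max\{f(0),f(1)\}$, with equality at some $\theta\in(0,1)$ only if $f$ is constant;
\item[(b)] $f(\theta)-f(0)\le2\theta\,(f(1)-f(0))_+$;
\item[(c)] $f(1)-f(0)\ge2\min\{f'(0),0\}$.
\end{enumerate}
The neighborhood of $\bar x$ is uniform for segments in a compact subset of $\cJ$. In particular, (a)--(c) hold for $b(\xi,\cdot)$ along segments of $\{|p|\le r_0\}$.
\end{Lem}

\begin{proof}
Let $\eta$ be the velocity of the segment, and take the chart at any of its points. At that point $f'=w\,\xi\cdot\eta$ and $f''=wF(\xi)$, where $F(\xi)=D^2_pb(\xi,0)[\eta,\eta]$. Differentiate the equation $D^2_\xi b=\tilde A(\xi,b,D_\xi b)$ twice in $p$ in the direction $\eta$. This gives $D^2F(\xi)=D^2_{PP}\tilde A(\xi,0,0)[\cdot,\cdot,\eta,\eta]$ when $\xi\perp\eta$. So $F$ is convex on $\eta^\perp$. Since $F(0)=0$ and $DF(0)=0$, it is nonnegative there. As $|DF|\le C|\xi||\eta|^2$, it follows that $F(\xi)\ge-C|\xi||\eta||\xi\cdot\eta|$. Thus $f''\ge-\frac12|f'|$ on $[0,1]$ for $x$ near $\bar x$.

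Let $s\le\theta$. Integrating this inequality shows that $f'(\theta)\ge e^{-1/2}f'(s)$ if $f'(s)>0$, and that $f'(s)\le e^{-1/2}f'(\theta)$ if $f'(\theta)<0$. This gives (a) and (c). For (b), suppose $f(\theta)>f(0)$, and let $s$ be the last point before $\theta$ with $f(s)=f(0)$. Then $f'>0$ on $(s,1]$, and the mean of $f'$ on $[s,\theta]$ is at most twice its mean on $[s,1]$. Since $(\theta-s)/(1-s)\le\theta$, (b) follows.
\end{proof}

By (a) and the definitions, passing to a concentric subsegment decreases neither the nullity nor the type. Call a segment with midpoint in $\cK$ \emph{short} if $d\le r_0/2$. For such a segment we use the chart at the midpoint, rotated so that $e=e_n$, and put
\[
\Gamma(\xi)=\max\{b(\xi,de_n),\,b(\xi,-de_n)\}.
\]

\begin{Lem}\label{kappa}
For a short segment $I$ there is a convex function $\kappa(\xi')$ such that
\begin{equation}\label{Gk}
\tfrac d6(|\xi_n|+\kappa)\le\Gamma\le2d(|\xi_n|+\kappa),\qquad0\le\kappa\le Cd|\xi'|^2,
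\end{equation}
and $\dim\ker D^2\kappa(0)=k(I)$. Under (G3s), $\kappa\ge cd|\xi'|^2$. If $G$ is smooth then so is $\kappa$, with bounds independent of $I$. For $|p_n|\le d/2$ and $|p'|\le r_0/2$,
\begin{equation}\label{bb}
-2|\xi\cdot p|\le b(\xi,p)\le\max\big\{2\xi'\cdot p'+C|p'|^2,\ 4|p_n|\Gamma(\xi)/d\big\}.
\end{equation}
If also $|p_n|\le d/8$, then
\begin{equation}\label{strict}
b(\xi,p)\ge u\ge\Gamma(\xi)\quad\Longrightarrow\quad u\le2\xi'\cdot p'+C|p'|^2 .
\end{equation}
\end{Lem}

\begin{proof}
By \eqref{taylor}, the zero set of $b(\cdot,\pm de_n)$ is a graph $\xi_n=\mp\kappa_\pm(\xi')$ with $|\kappa_\pm|\le Cd|\xi'|^2$. Moreover $b(\xi,\pm de_n)=\vartheta_\pm d\,(\kappa_\pm\pm\xi_n)$ with $\vartheta_\pm\in[\frac12,2]$. Implicit differentiation gives
\[
D^2\kappa_\pm[\zeta',\zeta']=\tilde A(\xi,0,D_\xi b)[\zeta,\zeta]\,/\,|\partial_{\xi_n}b|
\]
for $\zeta$ tangent to the graph. By \eqref{Apos}, $\kappa_\pm$ is convex and nonnegative, and $D^2\kappa_\pm\ge cd\,\mathrm{Id}$ under (G3s). Put $\kappa=\kappa_++\kappa_-$. The number $\max_\pm(\kappa_\pm\pm\xi_n)$ lies between $\frac13(|\xi_n|+\kappa)$ and $|\xi_n|+\kappa$, which gives \eqref{Gk}. At the origin the formula above yields
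\[
D^2\kappa(0)=\frac1d\int_{-d}^d(d-|\theta|)\,D^2_{pp}A(\bar x,\bar u,\bar p+\theta e_n)[\cdot,\cdot,e_n,e_n]\,d\theta\quad\text{on }e_n^\perp,
\]
so the kernel has dimension $k(I)$. The smoothness bounds hold because $b(\xi,\pm de_n)/d$ is smooth uniformly in $d$.

The lower bound in \eqref{bb} is Lemma \ref{loeper}(c). The point $p$ is the midpoint of $(2p',0)$ and $2p_ne_n$. At the first of these we use \eqref{taylor}, and at the second Lemma \ref{loeper}(b). Lemma \ref{loeper}(a) then gives the upper bound in \eqref{bb}, and its equality case gives \eqref{strict}.
\end{proof}

\subsection{Some convex geometry}
For a short segment and $0<t\le d$, put
\[
K_t=\{|\xi'|\le r_0:\kappa\le t\},\qquad V(t)=t|K_t|,\qquad S(t)=\{|\xi_n|+\kappa\le t\}.
\]

\begin{Lem}\label{vol}\leavevmode
\begin{enumerate}
\item $K_t\supset B_{c\sqrt{t/d}}$, and $K_{t/m}\supset K_t/m$ for $m\ge1$.
\item If $K_t$ contains a point of norm $R\ge\sqrt{t/d}$, then $t|K_t\cap B_R|\ge cR\,d^{1-n}(dt)^{n/2}$.
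\item For fixed small $r$, and $d$ small in terms of $r$, $|L_{dt}(I)\cap B_r(\bar x)|$ is comparable to $V(t)$.
\item $\mu(S(t))\le Ct^{-n}V(t)\sup_x\mu(B_t(x))$.
\end{enumerate}
\end{Lem}

\begin{proof}
Part (1) follows from \eqref{Gk} and convexity. For (2), take the cone with the given vertex over an orthogonal $(n-2)$-dimensional ball of radius $c\sqrt{t/d}$. In the chart, $L_{dt}(I)$ lies between $S(t/4)$ and $S(12t)$. By convexity, changing the height or the truncating radius by a fixed factor changes $|K_t|$ by a bounded factor. This gives (3). Finally, the convex set $K_t$ contains a ball of radius $ct$, so $K_t\times[-t,t]$ can be covered by $C|K_t|/t^{n-1}$ balls of radius $ct$. This gives (4).
\end{proof}

\begin{Lem}\label{split}
Let $G$ be smooth, let $I$ be short, and suppose that $\ker D^2\kappa(0)=\R e_1$. Near $0$, with a constant depending on $I$,
\[
\kappa(\xi')\ge\tfrac12\kappa(\xi_1e_1)+c|\xi''|^2 .
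\]
Moreover $\tau(I)$ is the order of vanishing of $s\mapsto\kappa(se_1)$ at $0$.
\end{Lem}

\begin{proof}
The function $\kappa_{11}$ is smooth and nonnegative, so $|D\kappa_{11}|\le C\sqrt{\kappa_{11}}$ near $0$. Both $D_{\xi''}\kappa$ and $D_{\xi''}\kappa_1$ vanish at $0$. By Taylor's formula and the Cauchy--Schwarz inequality,
\[
|D_{\xi''}\kappa(se_1)|\le C\int_0^s(s-s')\sqrt{\kappa_{11}(s'e_1)}\,ds'\le C|s|\sqrt{\kappa(se_1)} .
\]
Since $D^2_{\xi''}\kappa$ is positive definite near $0$,
\[
\kappa(\xi')\ge\kappa(\xi_1e_1)-C|\xi_1|\sqrt{\kappa(\xi_1e_1)}\,|\xi''|+2c|\xi''|^2 .
\]
The inequality follows for small $\xi_1$. Together with \eqref{Gk}, it shows that $\Gamma$ vanishes along no regular curve to a higher order than along the $\xi_1$-axis.
\end{proof}

\subsection{Local estimates for $G$-convex functions}
A solution $\phi$ is locally semiconvex in $\inte X$, with a constant controlled by any compact set that contains its jets. Let $\partial\phi$ be its ordinary subdifferential.

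\begin{Lem}\label{sub}
For $x\in\inte X$, the jets of $\phi$ at $x$ are exactly the $(x,\phi(x),p)$ with $p\in\partial\phi(x)$.
\end{Lem}

\begin{proof}
The slopes of the jets at $x$ lie in $\partial\phi(x)$. They form a convex set by (S2), Lemma \ref{loeper}(a) and (S3). By (S1) this set contains all limits at $x$ of gradients of $\phi$, and the convex hull of these limits is $\partial\phi(x)$.
\end{proof}

\begin{Lem}\label{key}
Let $I$ be a short segment whose chart lies in $\inte X$, and let $0<t\le d$. Suppose that $\tp\ge\Gamma$, that $\tp(0)\le dt/30$, and that $K_t\subset B_{r_0/2}$. Then
\[
(dt)^n\le C\,V(t)\,\mu(S(t)).
\]
\end{Lem}

\begin{proof}
Let $K_t^\circ$ be the polar body of $K_t$. Take $p$ with $|p_n|\le d/8$ and $p'\in\eps dt\,K_t^\circ$. By Lemma \ref{vol}(1), $|p'|^2\le C\eps^2d^3t$. On $\partial S(t)$ we have $\Gamma\ge dt/6$. So for a small fixed $\eps$, \eqref{bb} gives $b(\cdot,p)\le\Gamma/2$ there. For $z=-dt/30$ it follows that
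\[
b(0,p,z)\ge\tp(0),\qquad b(\cdot,p,z)\le\Gamma/2+dt/15<\tp\quad\text{on }\partial S(t).
\]
Increase $z$ until $b(\cdot,p,z)\le\tp$ on $S(t)$. By \eqref{taylor} this happens while $z\le r_0$, and the two functions then touch at an interior point of $S(t)$. By Lemma \ref{sub}, $y(p)\in\partial_G\phi(S(t))$. John's theorem gives $|K_t||K_t^\circ|\ge c$, so (S4) yields $\mu(S(t))\ge c\,d\,(dt)^{n-1}/|K_t|$.
\end{proof}

The next lemma covers lenses that do not shrink to a point. Unlike Lemma \ref{key}, it uses the domains globally.

\begin{Lem}\label{border}
Let $G$ be smooth, with $k(I)\le1$ for every segment. Then a solution with $\mu\le\Lambda\,dx$ is differentiable in $\inte X$.
\end{Lem}

\begin{proof}
Suppose $\phi$ is not differentiable at $x_0\in\inte X$. By Lemma \ref{sub} there is a short segment $I$ of jets of $\phi$ at $x_0$. Constants may now depend on $\phi$ and $I$. If $k(I)=0$, then $V(t)\le Ct^{(n+1)/2}$, and Lemma \ref{key} gives $t^n\le Ct^{n+1}$ for small $t$. So $k(I)=1$.

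\emph{Step 1: choice of a base point.} Let $\bar G=G(\cdot,\bar y,\bar v)$ belong to the midpoint of $I$, and let $\Sigma$ be the compact set $\{x:(x,\bar y,\bar v)\in\cC\}$. Call $x\in\Sigma$ a \emph{crease point} if the jet of $\bar G$ at $x$ is the midpoint of a short segment of jets of $\phi$.

Let $\xi\in\Sigma$ lie inside the chart at a crease point. Then $\Gamma(\xi)\le\tp(\xi)=0$, so $\xi_n=0$ and $\kappa(\xi')=0$. By convexity, $\xi'\in\ker D^2\kappa(0)$. For $|\theta|\le d$, the function $b(\cdot,\theta e_n)$ lies below $\tp$, and it is nonnegative on $\{\xi_n=0\}$ by \eqref{bb}. Hence it vanishes at $\xi$, and its gradient there is a multiple of $e_n$ with the sign of $\theta$. So $\xi$ is also a crease point. The charts have uniform size, so every connected subset of $\Sigma$ containing $x_0$ consists of crease points.

Let $\Sigma_0$ be the maximal line segment in $\cQ(\Sigma)$ through $\cQ(x_0)$ in the null direction of $I$. At each of its two ends take the chart of a segment of jets as above, with $e_1$ pointing out of $\Sigma_0$. If $\Sigma_0$ is a point, take both orientations. In either chart $e_1$ spans $\ker D^2\kappa(0)$. By (S2), the set $P=\{p:y(p)\in Y\}$ is convex; it contains $0$ and has interior points. By \eqref{xiQ}, the differentials at $\bar y$ of the two functions $y\mapsto p_1$ are negative multiples of each other. So if $P\subset\{p_1\le0\}$ at one end, then $P$ has points with $p_1>0$ at the other. We can therefore fix an end and a ball $B_{2\varrho}(\zeta)\subset P$ with $\zeta_1>0$.

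In this chart, Lemma \ref{split} gives
\begin{equation}\label{low}
\tp\ge\Gamma\ge c(|\xi_n|+|\xi''|^2)\quad\text{on }X\text{ near }0 .
\end{equation}
By maximality there are arbitrarily small $\eps>0$ with $\eps e_1\notin\Sigma$. By (S2) and $x_0\in\inte X$, there is a point $\xi^\circ\in\Sigma\cap\inte X$ on the $\xi_1$-axis near which \eqref{low} holds.

\emph{Step 2: the target is large.} We claim that
\begin{equation}\label{dist}
\operatorname{dist}(p,P)\le C|p''|^2\qquad\text{if }p=(0,p'',p_n),\ |p_n|\le d/16,\ |p''|\le c .
\end{equation}
This is clear when $p''=0$. Otherwise fix a small closed ball in $\inte X$ centered at $\xi^\circ$. By \eqref{bb} and \eqref{low}, $b(\cdot,p)\le\tp+C|p''|^2$ on this ball, and $b(\xi^\circ,p)\ge0=\tp(\xi^\circ)$. So for a large fixed $M$, the function
\[
\tp-b(\cdot,p)+M|p''|^2|\xi-\xi^\circ|^2
\]
attains its minimum inside the ball. At the minimum point, $\tp$ differs from $b(\cdot,p)$ by $O(|p''|^2)$, and $\partial\tp$ contains a vector within $O(|p''|^2)$ of $D_\xi b(\cdot,p)$. By Lemma \ref{sub}, some point of $Y$ is within $C|p''|^2$ of $y(p)$. This proves \eqref{dist}.

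Take a small $\eps$ with $\eps e_1\notin\Sigma$, and let $h\ll\eps$. Let $P_h$ be the set of points
\[
(1-h)(0,p'',p_n)+h(\zeta+se_1),\qquad|p''|^2\le\eps_1\eps h,\quad|p_n|\le d/16,\quad0\le s\le\varrho,
\]
where $\eps_1$ is a small constant independent of $\eps$ and $h$. By \eqref{dist} and convexity, $P_h\subset P$. Also $|P_h|\ge c\,\eps^{(n-2)/2}h^{n/2}$. Every $p\in P_h$ satisfies $\zeta_1h\le p_1\le Ch$, $|p'|^2\le2\eps_1\eps h$ and $|p_n|\le d/8$.

\emph{Step 3: its preimage is small.} Let $D=\{|\xi_1|\le\eps,\ |\xi''|\le c,\ |\xi_n|\le c\}$. Suppose $p\in P_h$, $\xi\in D\cap X$ and $b(\xi,p)\ge\tp(\xi)$. By \eqref{strict} and \eqref{low},
\[
\tfrac12\tp(\xi)\le2\xi_1p_1+C\eps_1\eps h,
\]
with $C$ independent of $\eps_1$. For small $\eps_1$ this excludes $\xi_1=-\eps$. For small $h$ it excludes $\xi_1=\eps$, since $\tp>0$ on the compact set $D\cap X\cap\{\xi_1=\eps\}$. So $\xi$ lies in
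\[
E=\{|\xi_1|<\eps,\ |\xi_n|+|\xi''|^2\le C\eps h\}\subset\inte D .
\]
As $b(0,p)=\tp(0)$, there is a $z\ge0$ such that $b(\cdot,p,z)$ touches $\tp$ from below on $D\cap X$, necessarily at a point of $E$. By (S3), $y(P_h)\subset\partial_G\phi(E\cap X)$. Now (S4) gives
\[
c\,\eps^{(n-2)/2}h^{n/2}\le C|E|\le C\eps^{(n+2)/2}h^{n/2},
\]
which is false for small $\eps$.
\end{proof}

\subsection{Construction of irregular solutions}
Here $G$ is smooth, and we work in the chart at a jet in $\cK$. Fix $a_*>0$ and $0<r_1\le r_0$. Take weights $a_i\in[a_*,1-a_*]$ for $i<n$, and $a_n\in[\frac12,1-a_*]\cup\{1\}$. Put $|a|=\sum a_i$, $T_\lambda=\operatorname{diag}(\lambda^{a_i})$, and
\begin{align*}
\Pi_\lambda&=T_\lambda[-1,1]^n,&N(\xi)&=\max_i|\xi_i|^{1/a_i},\\
\Pi^*_\lambda&=\{|p|\le r_1:|p_i|\le\lambda^{1-a_i}\text{ for all }i\},&N^*(p)&=\inf\{\lambda:p\in\Pi^*_\lambda\}.
\end{align*}

\begin{Prop}\label{build}
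Let $0\le\beta<|a|$, and consider the conditions
\begin{equation}\label{hyp}
|b|\le C_0\lambda\ \text{ on }\Pi_\lambda\times\Pi^*_\lambda,\qquad\lambda^{n-2|a|}\le C_0\lambda^{-\beta}.
\end{equation}
Suppose either that (i) they hold for all small $\lambda$, in which case put $\lambda_0=0$; or that (ii) $a_n<1$ and they hold for one sufficiently small value $\lambda=\lambda_0>0$. Then there is a solution on balls $X$ and $Y$ centered at $\bar x$ and $\bar y$, with $\nu$ normalized Lebesgue measure, such that $\mu\le CN^{-\beta}d\xi$ and
\begin{equation}\label{second}
\tp(se_n)+\tp(-se_n)-2\tp(0)\ge c\,s^{1/a_n}\qquad\text{for }C\lambda_0^{a_n}<s\le c .
\end{equation}
In case (ii), the constants, the radii, the required smallness of $\lambda_0$, and a compact set containing the jets of $\phi$ depend only on $G,\cK,a_*,r_1,C_0$.
\end{Prop}

Note that $N^{-\beta}d\xi$ satisfies \eqref{M} when $\beta=a_n(1-\rho)$, because then $N^{-\beta}\le|\xi_n|^{\rho-1}$. It satisfies \eqref{L} when $\beta=|a|/q$, because $|\Pi_\lambda|=2^n\lambda^{|a|}$.

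\begin{proof}
\emph{Step 1: all larger scales.} Fix an integer $m\ge1+1/a_*$. In case (ii), let $b_m$ be the Taylor polynomial of $b$ in $(\xi,p)$ of degree $m$. Then $|b-b_m|\le C\lambda$ on $\Pi_\lambda\times\Pi_\lambda^*$. Give $\xi_i$ the weight $a_i$ and $p_i$ the weight $1-a_i$. All norms on polynomials of degree $m$ are equivalent, so \eqref{hyp} bounds the coefficient of a monomial of weight $\omega$ by $C\min\{1,\lambda_0^{1-\omega}\}$. For $\lambda_0\le\lambda\le1$ this is at most $C\lambda^{1-\omega}$. So the first condition in \eqref{hyp} holds, with a larger constant, for all small $\lambda\ge\lambda_0$. The second holds too, since it compares two powers of $\lambda$ and is true at $\lambda_0$ and at $1$.

In both cases, now expand $b(\cdot,p)$ in $\xi$ alone and argue in the same way, using \eqref{ids}. For $(\xi,p)\in\Pi_\lambda\times\Pi^*_\lambda$ and small $\lambda\ge\lambda_0$ we obtain
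\begin{equation}\label{H}
|b(\xi,p)-\xi\cdot p|\le C\lambda|T_\lambda^{-1}\xi|^2,\qquad|b(\xi,p)|\le C_1\lambda\,|T_\lambda^{-1}\xi|_\infty .
\end{equation}
Choose a small ball $X$, then a small $\lambda_1$ with $\Pi_{\lambda_1}\subset X$, and then a small ball $Y\subset y(\Pi^*_{\lambda_1})$. We identify $y(p)$ with $p$.

Let $Z(\xi,p,u)$ be the solution $z$ of $b(\xi,p,z)=u$. By \eqref{taylor}, $Z=\vartheta\,(b(\xi,p)-u)$ with $\vartheta\in[\frac12,2]$. For each $p$, $Z$ is an increasing reparametrization of $H$. So ($G^*$-twist) says that if two functions $Z(\xi,\cdot,u)$ have the same value and gradient at a point, then they have the same $\xi$.

\emph{Step 2: a discrete problem.} Put $\ell_0=\lambda_0$ in case (ii), and take any small $\ell_0>0$ in case (i). Let $\mu_0=C_2N^{-\beta}d\xi$, with $C_2$ to be chosen. Partition $\Pi_{\lambda_1}$ into boxes of diameter much smaller than $\ell_0$. Let $m_i$ be their $\mu_0$-measures, and mark distinct points $\xi^i\ne0$ in them. Given numbers $u_i\in[C_1N(\xi^i),12C_1\lambda_1]$, set
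\[
\psi(p)=\max\Big\{-5C_1\ell_0,\ \max_iZ(\xi^i,p,u_i)\Big\},\qquad Y_i=\{p\in Y:\psi(p)=Z(\xi^i,p,u_i)\}.
\]
The constant here is the function $Z(0,\cdot,5C_1\ell_0)$. By the end of Step 1, any two of these functions agree only on a null set. Hence $\nu(Y_i)$ is continuous in $(u_j)$.

Consider the vectors $(u_i)$ with $\nu(Y_i)\le m_i$ for all $i$. They form a compact set, which is not empty because the choice $u_i=12C_1\lambda_1$ makes every $Y_i$ empty. Take such a vector with $\sum u_i$ minimal. Lowering $u_i$ shrinks all the other cells, so
\begin{equation}\label{sat}
u_i>C_1N(\xi^i)\quad\Longrightarrow\quad\nu(Y_i)=m_i .
\end{equation}
Put $\ell(p)=\max\{N^*(p),\ell_0\}$. By \eqref{H}, $b(\xi,p)\le C_1N(\xi)+C_1\ell(p)$, and so $\psi\le2C_1\ell$.

\emph{Step 3: a lower bound.} For each $p\in Y$ we define a box $W(p)\subset\Pi_{\ell(p)}$ and a number $\underline\psi(p)$ such that
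\begin{equation}\label{barrier}
Z(\xi,p,C_1N(\xi))\ge\underline\psi(p)\qquad\text{for }\xi\in W(p).
\end{equation}
If $N^*(p)<\ell_0$, take $W(p)=\Pi_{\ell_0}$ and $\underline\psi(p)=-4C_1\ell_0$. If $\lambda=N^*(p)\ge\ell_0$, choose $j$ with $a_j<1$ and $|p_j|=\lambda^{1-a_j}$, and take
\[
W(p)=T_\lambda\big(\eps\operatorname{sgn}(p_j)e_j+[-\eps^2,\eps^2]^n\big),\qquad\underline\psi(p)=\eps\lambda/4 .
\]
On this box, \eqref{H} gives $b(\cdot,p)\ge(\eps-C\eps^2)\lambda$, and $N\le\lambda\max\{(2\eps)^{1/(1-a_*)},\eps^2\}$. So \eqref{barrier} holds for a small fixed $\eps$.

Fix $M\ge2$ with $2C_1M^{-a_*}<\eps/4$. By \eqref{H},
\begin{equation}\label{far}
Z(\xi,\hat p,u)<\underline\psi(\hat p)\qquad\text{if }\xi\in\Pi_{\ell(p)},\ u\ge0,\ N^*(\hat p)\ge M\ell(p).
\end{equation}
By the second condition in \eqref{hyp}, we can fix $C_2$ so that, with $\ell=\ell(p)$,
\[
\sum_{\xi^i\in W(p)}m_i\ge c\,C_2\,\ell^{|a|-\beta}>C(M\ell)^{n-|a|}\ge\nu(\Pi^*_{M\ell}).
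\]
Suppose $\psi(p)<\underline\psi(p)$ for some $p$. By \eqref{barrier} and \eqref{sat}, $\nu(Y_i)=m_i$ whenever $\xi^i\in W(p)$. One of these cells therefore contains a point $\hat p\notin\Pi^*_{M\ell}$. By \eqref{far}, $\psi(\hat p)<\underline\psi(\hat p)$, and $\ell(\hat p)\ge M\ell(p)$. Repeating this contradicts $\ell\le\lambda_1$ on $Y$. Thus $\psi\ge\underline\psi\ge-4C_1\ell_0$, and in particular the cells $Y_i$ cover $Y$.

\emph{Step 4: the limit.} Let the mesh tend to $0$, and in case (i) let $\ell_0\to0$ as well. Along a subsequence the functions $\psi$ converge uniformly to a Lipschitz function, again called $\psi$, with
\begin{equation}\label{psi}
-4C_1\lambda_0\le\psi\le2C_1\max\{N^*,\lambda_0\}.
\end{equation}
We may also assume that the measures $\sum_i\delta_{(\xi^i,u_i)}\otimes\nu|_{Y_i}$ converge weakly to a measure $\pi$. Its $p$-marginal is $\nu$, and its $\xi$-marginal $\mu$ satisfies $\mu\le\mu_0$. For $(\xi,u,p)\in\operatorname{spt}\pi$, the function $Z(\xi,\cdot,u)$ touches $\psi$ from below at $p$. Define $\phi$ on $X$ by
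\[
\tp(\xi)=\max_{p\in Y}b(\xi,p,\psi(p)).
\]
Then $\phi$ is $G$-convex and satisfies (S1). On $\operatorname{spt}\pi$ we have $u=\tp(\xi)$, so $\psi(p)=\max_XZ(\cdot,p,\tp)$ for all $p\in Y$. Also $p\in\partial_G\phi(\xi)$ exactly when $\xi$ attains this maximum. At interior points where $\psi$ is differentiable, this $\xi$ is unique, by the end of Step 1. This gives (S4). Small balls have convex images under diffeomorphisms with uniform $C^2$ bounds, which gives (S2).

By \eqref{psi}, $\tp(0)\le4C_1\lambda_0$. If $a_n=1$, testing the definition of $\tp$ with $p=\pm ce_n$ gives $\tp(\pm se_n)\ge cs$. If $a_n<1$, put $\lambda=s^{1/a_n}$ and test with $p=\pm(\eps'\lambda)^{1-a_n}e_n$. For $\eps'\lambda\ge\lambda_0$, \eqref{taylor} and \eqref{psi} give
\[
\tp(\pm se_n)\ge\tfrac12\sqrt{\eps'}\,\lambda-4C_1\eps'\lambda .
\]
A small fixed $\eps'$ yields \eqref{second}.

\emph{Step 5: property (S3).} Take the chart at the jet of a local support as in (S3). In it $X$ is convex, $\tp(0)=0$, and $\tp\ge0$ near $0$. Suppose $\tp<0$ at the end of a line segment in $X$ that starts at $0$, parametrized by arclength $s\in[0,L]$. Then $\tp$ attains its maximum $u\ge0$ on this segment at an interior point $s_0$. Let $\chi(s)$ be the restriction to the segment of a global support at $s_0$. Then $\chi\le u=\chi(s_0)$, so $\chi'(s_0)=0$. By \eqref{Apos} and the Lipschitz continuity of $\tilde A$, we have $\chi''\ge-C(|\chi|+|\chi'|)$.

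Let $\omega=\max_{[s_0,L]}(-\chi')$. Integrating from the last zero of $\chi'$ before this maximum gives $\omega\le CL(u+L\omega+\omega)$. Since $X$ is small, $\omega\le2CLu$, and so $\chi(L)\ge u-L\omega\ge0$. This contradicts $\chi\le\tp$.
\end{proof}

We check the first condition in \eqref{hyp} by means of the following consequence of \eqref{bb}.

\begin{Rmk}\label{check}
Suppose $a_i\le\frac12$ for $i<n$. Suppose also that, for some short segment, $\Gamma\le C\lambda$ on $\Pi_\lambda$ and $|p_n|\le d/2$ on $\Pi^*_\lambda$. On $\Pi_\lambda\times\Pi^*_\lambda$ we have $\sum|\xi_ip_i|\le n\lambda$ and $|p'|^2\le n\lambda$. Hence $|b|\le C'\lambda$ there.
\end{Rmk}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\Phi(V,t)=t^{\rho-1}V^2$ for \eqref{M}, and $\Phi(V,t)=V^{2-1/q}$ for \eqref{L}. By Lemma \ref{vol}(4) in the first case, and directly in the second,
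\begin{equation}\label{Phi1}
V(t)\,\mu(S(t))\le C\,\Phi(V(t),t).
\end{equation}
The exponent $\gamma\ge n/2$ is chosen so that
\begin{equation}\label{Phi2}
\Phi\big((dt)^\gamma,t\big)=(dt)^n\qquad\text{for }t=d^{1/\sigma}.
\end{equation}
By Lemma \ref{vol}(3), \eqref{T} is equivalent to $V(t)\le C(dt)^\gamma$ for $t=d^{1/\sigma}$ and small $d$.

\emph{Sufficiency.} Let the jets of $\phi$ over $B_{2R}$ lie in $\cK$. We use \eqref{T} on a compact neighborhood of $\cK$, and take $r_0$ small compared with $R$. We choose constants in the order $1\ll M\ll M'\ll1/\delta_0$. It suffices to show that
\[
|p_1-p_0|<M'\delta^\sigma\quad\text{whenever }\delta\le\delta_0,\ x_i\in B_R,\ |x_1-x_0|\le\delta,\ p_i\in\partial\phi(x_i).
\]
Suppose not. The graph of $\partial\phi$ over $[x_0,x_1]$ is connected, so we may assume that $|p_1-p_0|=M'\delta^\sigma$. Let $G_0$ and $G_1$ be the supports given by Lemma \ref{sub}. They agree at some $\bar x\in[x_0,x_1]$. Their jets at $\bar x$ are the ends of a short segment $I$ with $M'\delta^\sigma/4\le d\le M'\delta^\sigma$. The function $\phi-G_0$ is semiconvex, vanishes at $x_0$, and at $x_1$ equals $G_1-G_0\le Cd\delta$. So in the chart of $I$ we have $\tp\ge\Gamma$ and $\tp(0)\le Cd\delta$.

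Let $I'$ be the concentric subsegment with $d'=d/M$, and put $t=(d')^{1/\sigma}$. Since $M'\gg M$, we have $\tp(0)\le dt/30$. Lemma \ref{loeper}(b) gives $\Gamma_{I'}\le2\Gamma_I/M$, so $\kappa_{I'}\le24\kappa_I$ by \eqref{Gk}. Therefore
\[
V_I(t)\le CV_{I'}(t)\le C(d't)^\gamma,
\]
with $C$ independent of $M$. As $\gamma\ge n/2$ and $d$ is small, Lemma \ref{vol}(2) shows that $K_t\subset B_{r_0/2}$. Lemma \ref{key}, \eqref{Phi1} and \eqref{Phi2} now give $(dt)^n\le C(d't)^n$. This says $M^n\le C$, a contradiction.

\emph{Necessity.} Suppose \eqref{T} fails on $\cK$. Then there is a sequence of segments with $d\to0$ and $V(t_*)\ge M(dt_*)^\gamma$, where $t_*=d^{1/\sigma}$ and $M\to\infty$. Put $m=\min\{M^{1/n},1/d\}$ and $t=t_*/m$. By Lemma \ref{vol}(1), $V(t)\ge(dt_*)^\gamma$. Hence $\Phi(V(t),t)\ge(dt)^n$, by \eqref{Phi2} and monotonicity.

Let $R=\max\{d,\sqrt{t/d}\}$ and $K'=K_t\cap\overline{B_R}$. Either $K'=K_t$, or Lemma \ref{vol}(2) gives $t|K'|\ge c(dt)^{n/2}$. In both cases
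\begin{equation}\label{big}
\Phi(t|K'|,t)\ge c(dt)^n .
\end{equation}
Since $d^{1+1/\sigma}\le t\le d^{1/\sigma}$, there is a $j=j(\sigma)$ with $R^j\le t$. For $\xi'\in K'$, the function $s\mapsto\kappa(s\xi')$ lies between $0$ and $t$ on $[0,1]$. On $[-n,n]$ it differs by $O(R^j)$ from a polynomial of degree less than $j$. Hence $\kappa\le Ct$ on $\pm nK'$, and so on the convex hull of these two sets. By John's theorem, after a rotation of $\xi'$ this hull contains a box $\prod_{i<n}[-s_i,s_i]$ that contains $K'$. Note that $c\sqrt{t/d}\le s_i\le CR$.

Put $\lambda_0=dt/2$, and define the weights by $s_i=\lambda_0^{a_i}$ and $t=\lambda_0^{a_n}$. For small $d$, the bounds on $t$ and $s_i$ give
\[
a_*\le a_i\le\tfrac12\le a_n\le1-a_*\qquad(i<n),
\]
with $a_*=a_*(\sigma)>0$. On $\Pi_{\lambda_0}$ we have $\Gamma\le C\lambda_0$, and on $\Pi^*_{\lambda_0}$ we have $|p_n|\le d/2$. So Remark \ref{check} gives the first condition in \eqref{hyp}. Let $\beta=a_n(1-\rho)$ for \eqref{M}, and $\beta=|a|/q$ for \eqref{L}. Since $\lambda_0^{|a|}\ge ct|K'|$, \eqref{big} gives
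\[
\lambda_0^{2|a|-\beta}=\Phi(\lambda_0^{|a|},t)\ge c\lambda_0^n,
\]
which is the second condition.

Proposition \ref{build}(ii) yields solutions in the given class, with fixed $\Lambda$, on balls of fixed radius, and with jets in a fixed compact set. By \eqref{second}, their second differences at scale $Ct$ are at least $c\,dt$. Their $C^{1,\sigma}$ norms are therefore at least $c\,d/t^\sigma=c\,m^\sigma$, which tends to infinity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainC1}]
\emph{Sufficiency.} A differentiable semiconvex function is $C^1$, so (3) follows from Lemma \ref{border}. For (1) and (2), suppose $\phi$ is not differentiable at an interior point. Fix a short segment $I$ of its jets there, so that $\tp\ge\Gamma$ and $\tp(0)=0$. If $k(I)=0$, then $K_t$ shrinks to a point and $V(t)\le Ct^{(n+1)/2}$. Lemmas \ref{key} and \ref{vol}(4) give $\sup_x\mu(B_t(x))\ge ct^{n-1}$ for small $t$, which is excluded in both (1) and (2). If $k(I)=1$ and $\tau=\tau(I)<\infty$, then $K_t$ again shrinks to a point, and $V(t)\le Ct^{n/2+1/\tau}$ by Lemma \ref{split}. Under \eqref{M} we obtain $t^n\le Ct^{n+\rho-1+2/\tau}$. This is false for small $t$ when $\tau<2/(1-\rho)$.

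\emph{Necessity.} We may assume that the offending segment is short. We apply Proposition \ref{build}(i) with $a_n=1$ and $r_1=d/2$. By \eqref{second}, the resulting solution is not differentiable at $\bar x$. Since $\kappa\ge0$, the cubic Taylor term of $\kappa$ vanishes on $\ker D^2\kappa(0)$, so $\kappa=O(|\xi'|^4)$ on this kernel.

Suppose $k(I)\ge2$, and let $e_1,e_2$ lie in the kernel. By convexity,
\[
\kappa\le C\Big(\xi_1^4+\xi_2^4+\sum_{2<i<n}\xi_i^2\Big).
\]
Take $a=(\frac14,\frac14,\frac12,\dots,\frac12,1)$ and $\beta=0$. Then $2|a|=n$, and Remark \ref{check} gives \eqref{hyp}. The solution has bounded source density, so it is a counterexample in (1), (2) and (3).

Suppose $k(I)=1$ and $\tau(I)\ge m=2/(1-\rho)$, where $\rho<1$. By Lemma \ref{split} and convexity, $\kappa\le C(|\xi_1|^m+|\xi''|^2)$. Take $a=(\frac1m,\frac12,\dots,\frac12,1)$ and $\beta=1-\rho$. Then $n-2|a|=-\beta$, so \eqref{hyp} holds and the solution satisfies \eqref{M}. This finishes (2). It also finishes (1), because $k(I)=1$ implies $\tau(I)\ge4$, and we may take $\rho=\frac12$.
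\end{proof}

\begin{proof}[Proof of Corollary \ref{strong}]
We always have $V(t)\ge ct(t/d)^{(n-1)/2}$, and under (G3s) Lemma \ref{kappa} gives the reverse bound. For $t=d^{1/\sigma}$ and $h=dt$,
\[
t(t/d)^{(n-1)/2}=h^{\frac{n+1-(n-1)\sigma}{2(1+\sigma)}} .
\]
This exponent is at least $\gamma$ exactly when $\sigma\le\sigma_*$, with equality at $\sigma_*$. So \eqref{T} always fails for $\sigma>\sigma_*$, and under (G3s) it holds for $\sigma_*$.

Suppose (G3s) fails at a jet, for the pair $e_1,e_n$. In the chart there, $\partial^2_{\xi_1}\partial^2_{p_n}b(0,0)=0$. For segments centered at this jet in the direction $e_n$, we get $\kappa(se_1)=o(ds^2)$ as $d,s\to0$. So $K_t$ contains points of norm much larger than $\sqrt{t/d}$. By Lemma \ref{vol}(2), \eqref{T} fails for $\sigma_*$.

For the last assertion let $\sigma_*=\rho/(2n-1)$, $a_n=1/(1+\sigma_*)$, $a_i=a_n-\frac12$ for $i<n$, and $\beta=a_n(1-\rho)$. Then $n-2|a|=-\beta$, and $|\xi|^2|p|^2\le C\lambda$ on $\Pi_\lambda\times\Pi^*_\lambda$. By \eqref{taylor}, Proposition \ref{build}(i) applies, and \eqref{second} holds with the exponent $1+\sigma_*$.
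\end{proof}

\begin{proof}[Proof of Corollary \ref{analytic}]
Suppose (2) fails. By Theorem \ref{mainC1}, some solution is not $C^1$, unless $\rho=1$, all nullities are at most $1$, and some $\tau(I)$ is infinite. In that case, for every short concentric subsegment of $I$, the analytic function $\kappa$ vanishes on a line, by Lemma \ref{split}. By Lemma \ref{vol}(2), \eqref{T} fails at the midpoint of $I$ for every $\sigma$. The proof of Theorem \ref{main} shows that no estimate holds on a compact neighborhood of that jet.

Suppose (2) holds. It suffices to check \eqref{T} when $\cK$ is a closed ball. The function $\kappa$ depends analytically on the midpoint, the rotation, and $d\in[0,r_0/2]$. For a unit vector $\zeta$, let $c_i$ be the Taylor coefficients of $s\mapsto\kappa(s\zeta)$. There is an integer $m<2/(1-\rho)$ such that $\sum_{i\le m}c_i^2$ vanishes only where $d=0$. For $\rho<1$ this is immediate from (2). For $\rho=1$ it holds because a decreasing sequence of zero sets of analytic functions is stationary on a compact set. The $(n-2)$-th elementary symmetric function of $D^2\kappa(0)$ also vanishes only where $d=0$.

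On a compact subanalytic set, the {\L}ojasiewicz inequality \cite[Theorem 6.4]{BM} bounds a nonnegative analytic function that vanishes only where $d=0$ from below by a power of $d$. So for some $\alpha$ we have $\sum_{i\le m}|c_i|\ge cd^\alpha$, and $n-2$ eigenvalues of $D^2\kappa(0)$ are at least $cd^\alpha$. If $s\zeta\in K_t$ with $0<s\le1$, then equivalence of norms on polynomials gives $cd^\alpha s^m\le C(t+s^{m+1})$. Let $t=d^{1/\sigma}$ with $\sigma$ small. As $K_t$ is star-shaped, it lies in the ball of radius $C(t/d^\alpha)^{1/m}$, and this radius is $o(d^\alpha)$. On this ball $D^2\kappa\ge cd^\alpha$ in $n-2$ directions, so the corresponding slices of $K_t$ have diameter at most $C(t/d^\alpha)^{1/2}$. Hence $V(t)\le Cd^{-n\alpha}t^{n/2+1/m}$. Since $1/m>(1-\rho)/2$, \eqref{T} holds for small $\sigma$.
\end{proof}

\begin{proof}[Verification of Example \ref{ex}]
Write $G=x\cdot y+F_1(x)F_2(y)-v$. The $G$-affine function of the jet $(\bar x,u,p)$ is $u+(x-\bar x)\cdot p+\omega(p)F(x)$, where
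\[
F(x)=F_1(x)-F_1(\bar x)-DF_1(\bar x)\cdot(x-\bar x),\qquad\omega=F_2(y),\qquad y=p-\omega\,DF_1(\bar x).
\]
Differentiating gives $\omega_{ee}=D^2F_2[y_e,y_e]/(1+DF_2\cdot DF_1)\ge c|y|^{2l-2}$. Since $A=\omega D^2F_1$, (G3w) follows. Also the second difference $\Delta=\omega_++\omega_--2\bar\omega$ along a segment is at least $cd^{2l}$. We have
\[
\max(G_-,G_+)-\bar G=\big|d\,(x-\bar x)\cdot e+\tfrac12(\omega_+-\omega_-)F\big|+\tfrac12\Delta F,
\]
and $F\ge c\big(|x_1-\bar x_1|^{2m}+\sum_{i\ge2}|x_i-\bar x_i|^2\big)$. So the lens of height $dt$ meets each line in the direction $e$ in length at most $Ct$, and lies in $\{F\le Ct/d^{2l-1}\}$. For $t\le d^{2l-1}$ its volume is therefore at most
\[
Ct\,(t/d^{2l-1})^{(n-2+1/m)/2}.
\]
This is attained, up to a constant, at $\bar x=\bar p=0$ with $e=e_n$, where the type is $2m$. Theorems \ref{main} and \ref{mainC1} give the assertions.
\end{proof}

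\begin{Rmk}
All the results are interior, and the necessity statements use the smoothness of $G$. When \eqref{T} fails, Theorem \ref{main} gives a sequence of solutions violating the uniform estimate, whereas Theorem \ref{mainC1} and the last part of Corollary \ref{strong} give single irregular solutions. The source measures in these examples are not bounded below and need not have full support, so there is no conflict with \cite{FKM,GK}.
\end{Rmk}

\end{document}
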